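\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\bk}{{\rm\bf k}}
\newcommand{\ba}{{\bf a}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{nothing}[subsubsection]{}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{reductiontheorem}{Reduction Theorem}
\newtheorem*{maincor}{Corollary}

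\title{Rational Fibrations on Pham-Brieskorn Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the threefold $\{X_0^{a_0}+X_1^{a_1}+X_2^{a_2}+X_3^{a_3}=0\}\subset\Aff^4$ is fibered in rational curves over an affine surface if and only if $(a_0,a_1,a_2,a_3)$ contains one of the tuples $(1)$, $(2,2)$, $(2,3,3)$, $(3,3,3,3)$. The rigidity theorem of Chitayat and Dubouloz excludes fibers with one puncture. Here any number of punctures is allowed.
\end{abstract}

\section*{Introduction}

Let $\bk$ be an algebraically closed field of characteristic zero. For a tuple $\ba=(a_0,\dots,a_n)$ of positive integers, the \textit{Pham-Brieskorn hypersurface} $X_\ba\subset\Aff^{n+1}$ is the zero set of $X_0^{a_0}+\dots+X_n^{a_n}$. An affine variety is \textit{rigid} if every $\Ga$-action on it is trivial. A conjecture originating in \cite{KZ,FZ} predicts that $X_\ba$ is rigid unless some exponent equals $1$ or two exponents equal $2$. Kaliman and Zaidenberg \cite{KZ} proved it for surfaces. Chitayat and Dubouloz \cite{CD} proved it for threefolds, building on work that includes \cite{KPZ,CPW,CDa}. We refer to \cite{Chi} for a survey, and to \cite{Gai,GP} for trinomial hypersurfaces and for surfaces in positive characteristic.

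An affine threefold is non-rigid exactly when it carries two regular functions whose general common level set is a union of affine lines. In this article we show that most Pham-Brieskorn threefolds satisfy a much stronger condition: the level curves cannot even be rational.

By a \textit{rational fibration} on an affine threefold we mean a dominant morphism to an affine surface whose general fibers have rational irreducible components. By Noether normalization one may take the surface to be $\Aff^2$. We say that a tuple \textit{contains} another one if the latter is obtained from it by deleting and permuting entries.

\begin{maintheorem}
Let $\ba=(a_0,a_1,a_2,a_3)$. The threefold $X_\ba$ admits a rational fibration if and only if $\ba$ contains one of
$$(1),\qquad (2,2),\qquad (2,3,3),\qquad (3,3,3,3).$$
If $\ba$ contains none of these, then there is also no rational fibration on any hypersurface $\{\sum_i X_i^{a_i}+Q=0\}\subset\Aff^4$, where $Q$ is a linear combination of monomials $\prod_i X_i^{m_i}$ with $\sum_i m_i/a_i<1$.
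\end{maintheorem}

\begin{maincor}
Suppose that $\ba$ contains none of the four tuples above.
\begin{enumerate}[\rm(a)]
\item If $X_\ba\to W$ is a birational morphism to an affine variety, then $W$ is rigid. In particular there is no birational morphism $X_\ba\to\Aff^3$.
\item If $\bk=\Comp$, then every holomorphic action of $(\Comp,+)$ on $X_\ba$ that fixes two algebraically independent regular functions is trivial.
\end{enumerate}
\end{maincor}

The obstruction is not a birational one. For example $X_{2,3,5,7}$ is a rational variety, yet every morphism from it onto a dense subset of $\Aff^2$ has general fibers of positive genus. The value one is attained by $(X_2,X_3)$.

Taking $W=X_\ba$ in (a) gives a new proof of the theorem of \cite{CD} for all tuples except $(2,3,3,m)$ and $(3,3,3,3)$. This includes the two hardest cases of that paper, $(2,3,4,12)$ and $(2,3,5,30)$. The threefolds $X_{2,3,3,m}$ with $m\ge3$ and $X_{3,3,3,3}$ are rigid by \cite{CD,CPW}, but they are fibered in conics. The Main Theorem shows that they are the only rigid Pham-Brieskorn threefolds with a rational fibration.

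We outline the proof. Put $I=\sum 1/a_i-1$, and let $S$ be the orbifold surface obtained as the quotient of $X_\ba\setminus\{0\}$ by $\Gm$. Given two functions $f_1,f_2$, we look for a regular function $h$ such that $h\omega/(df_1\wedge df_2)$ is a differential of the first kind on the generic fiber. Here $\omega$ is the natural volume form of $X_\ba$. One can assume that $f_1,f_2$ are homogeneous, and then $h=1$ works if $I\le0$.

If $I>0$, the choice $h=1$ would still work if all effective anti-canonical $\Rat$-divisors on $S$ were klt. That fails for infinitely many tuples, for instance all $(2,3,4,m)$ and $(2,3,5,m)$. We therefore choose $h$ by an extremal argument. This leaves only the \textit{admissible} anti-canonical divisors, which contain no principal divisor with a large coefficient (Definition \ref{def:adm}).

\begin{reductiontheorem}
Suppose that $\ba$ contains none of the four tuples. If $I\le0$, or if $I>0$ and every admissible divisor on $S$ is klt, then no pair of homogeneous functions defines a rational fibration on $X_\ba$.
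\end{reductiontheorem}

Several ingredients come from earlier work. The volume form is used against rational curves in \cite{FZ}. Singularities of anti-canonical divisors are used against cylinders in \cite{KPZ,CPW,CD}, and our use of tangent sections follows \cite{CPW}. The orbifold B\'ezout estimates are of the kind found in \cite{JK,BGK}. The three-dimensional Pham-Brieskorn singularities that are exceptional in Shokurov's sense, for which $h=1$ suffices, were determined in \cite{IP}. The rounding behind the choice of $h$ is suggested by the description of forms on cyclic covers \cite{EV}, and Lemma \ref{newton} is a variant of the Newton polygon method of \cite{Var}.

Section \ref{sec:prelim} collects intersection numbers on $S$ and two local criteria. Section \ref{sec:red} reduces to homogeneous functions and proves the Reduction Theorem. Section \ref{sec:proof} studies admissible divisors and proves the Main Theorem. Section \ref{sec:higher} states what remains unproved.

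\section*{Assumptions, Conventions and Notation}

\begin{itemize}
\item $\Lambda$ is the set of tuples $a_0\le a_1\le a_2\le a_3$ containing none of $(1)$, $(2,2)$, $(2,3,3)$, $(3,3,3,3)$. Unless stated otherwise, $\ba\in\Lambda$. The tuples $(2,3,4,4)$ and $(2,3,5,5)$ are called \textit{special}.
\item We write $X=X_\ba=\Spec B$ with $B=\bk[x_0,x_1,x_2,x_3]$, and we put $L=\lcm(\ba)$, $w_i=1/a_i$ and $I=\sum w_i-1$.
\item $B$ is graded by $\frac1L\Integ$, with $x_i$ of degree $w_i$. The degree of a homogeneous element $f$ is written $|f|$.
\item The indices $i,j,k,l$, when used together, enumerate $\{0,1,2,3\}$.
\item The terms lc, plt and klt are as in \cite{KM}. On a smooth surface, a divisor is plt at a point $P$ if it is lc near $P$ and every exceptional curve over $P$ has positive log discrepancy.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The orbifold surface}

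\begin{nothing}\label{orbifold}
The group $\Gm$ acts on $X$ with weights $Lw_i$, and $S=[(X\setminus\{0\})/\Gm]$ is a smooth proper orbifold surface. Divisors on $S$ are the $\Gm$-invariant divisors on $X$. The divisors $\Delta_i=\dv(x_i)$ are prime.

Each $Y_j=X\cap\{x_j=1\}$ is a smooth irreducible surface, and the action map $\Gm\times Y_j\to X$ is \'etale. A point of $S$ is represented by a point $P$ of some $Y_j$. Local intersection numbers and singularities of divisors at $P$ are always computed on $Y_j$. Put
$$L_P=\lcm\{a_i : x_i(P)\ne0\},\qquad \kappa_P=a_0a_1a_2a_3/L_P .$$
The stabilizer of $P$ has order $r_P=L/L_P$. It fixes a Laurent monomial in the $x_i$ exactly when the degree of that monomial lies in $\frac1{L_P}\Integ$.

For divisors without common components, the orbifold intersection product is $Z\cdot Z'=\sum_{P\in S}(Z\cdot Z')_P/r_P$. Let $H$ be the ample class such that $\dv(f)\equiv|f|H$ for all homogeneous $f$. Computing $\Delta_2\cdot\Delta_3$ gives $H^2=a_0a_1a_2a_3/L$, so $\kappa_P=r_PH^2$. Set $\deg Z=(Z\cdot H)/H^2$.

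A $\Rat$-divisor is \textit{$\Rat$-principal} if it is a rational linear combination of divisors of homogeneous elements. If $Z,Z'$ are effective without common components and one of them is $\Rat$-principal, then
\begin{equation}\label{bezout}
(Z\cdot Z')_P\le\kappa_P\deg Z\,\deg Z'.
\end{equation}
\end{nothing}

\begin{lemma}\label{arith}
Let $\ba\in\Lambda$ with $I>0$. Put $g=\gcd(a_i,a_j)$ and $\tau=1-w_i-w_j$.
\begin{enumerate}[\rm(a)]
\item $I\le\frac13$, with equality only for $(2,3,4,4)$. The pair $(a_0,a_1)$ is one of $(2,3)$, $(2,4)$, $(2,5)$, $(3,3)$, $(3,4)$.
\item $gI\le1$, unless $\ba$ is special and $\{i,j\}=\{2,3\}$.
\item $\tau>0$, \ $2\tau\ge1-1/g$, \ and \ $g\tau>(g-1)w_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every tuple in $\Lambda$ is entrywise at least $(2,3,4,4)$ or $(3,3,3,4)$. Also $I\le0$ for $(2,6,6,6)$, $(3,5,5,5)$ and $(4,4,4,4)$.

(b) We have $g\le a_2$. The inequality $I>w_2$ means $w_0+w_1+w_3>1$, which holds only for the special tuples and for $(2,3,4,5)$. These three are checked directly.

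(c) If $g=1$, we only need $\tau>0$, which holds since $(a_i,a_j)\ne(2,2)$. If $g=2$ then $\tau\ge\frac14$, and if $g\ge3$ then $\tau\ge1-2/g$. So for $g>1$ we get $2\tau\ge1-1/g$, with equality only for the pairs $(2,4)$ and $(3,3)$. For these pairs $a_k\ge3$, because $\ba\in\Lambda$. The last inequality follows.
\end{proof}

\subsection{Local criteria}

In this subsection $P$ is a point on a smooth surface.

\begin{lemma}\label{adjunction}
Let $Z$ be a curve through $P$ that is smooth at $P$. Let $\Omega$ be an effective $\Rat$-divisor not containing $Z$, with $(\Omega\cdot Z)_P\le1$. Then $cZ+\Omega$ is plt at $P$ for every $c<1$. In particular, an effective divisor of multiplicity at most $1$ at $P$ is plt at $P$.
\end{lemma}

\begin{proof}
By inversion of adjunction \cite[Theorem 5.50]{KM}, $Z+\Omega$ is lc at $P$. Lowering the coefficient of $Z$ raises the log discrepancy of every exceptional curve over $P$. For the last assertion take $c=0$ and $Z$ general.
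\end{proof}

\begin{nothing}
Fix local coordinates $y,z$ at $P$. A monomial valuation $v$ is given by weights $v(y),v(z)\ge0$, not both zero. If both are positive, an effective $\Rat$-divisor $\Omega$ has an initial form $\ini_v\Omega$. This is a product of rational powers of $y$, $z$ and binomials $y^p-\xi z^q$ with $\xi\ne0$. For effective $\Omega,Z$ without common components we have
\begin{equation}\label{weighted}
v(\Omega)\,v(Z)\le v(y)\,v(z)\,(\Omega\cdot Z)_P .
\end{equation}
This follows from the usual inequality for multiplicities by extracting roots of $y$ and $z$.

Suppose that $(y^p-\xi z^q)^\gamma$ divides $\ini_v\Omega$, where $p,q$ need not be coprime. Then the Newton polygon of $\Omega$ has the polygon with vertices $(\gamma p,0)$ and $(0,\gamma q)$ as a Minkowski summand. Hence
\begin{equation}\label{edge}
\begin{gathered}
\gamma p\le(\Omega\cdot\{z=0\})_P,\qquad \gamma q\le(\Omega\cdot\{y=0\})_P,\\
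\gamma\min\{p\,v'(y),\,q\,v'(z)\}\le v'(\Omega)\quad\text{for every monomial valuation } v'.
\end{gathered}
\end{equation}
\end{nothing}

\begin{lemma}\label{newton}
An effective $\Rat$-divisor $\Theta$ is plt at $P$ provided that
\begin{enumerate}[\rm(i)]
\item $v(\Theta)<v(y)+v(z)$ for every monomial valuation $v$;
\item every irreducible binomial occurs in every $\ini_v\Theta$ with exponent at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta'$ be the part of $\Theta$ not supported on the axes. Take a smooth toric modification whose fan refines the normal fan of the Newton polygon. The strict transform of $\Theta'$ avoids the crossing points of the toric curves. Its local intersection numbers with the exceptional curves are the exponents in (ii). By (i), every toric curve has coefficient less than $1$ in the crepant pullback of $\Theta$. Now apply Lemma \ref{adjunction} along each exceptional curve.
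\end{proof}

\section{Reductions of the Problem}\label{sec:red}

Let $R$ be an affine domain of dimension three, and let $f_1,f_2\in R$ be algebraically independent. Let $K$ be the algebraic closure of $\bk(f_1,f_2)$ in $\Frac R$. The pair $(f_1,f_2)$ defines a rational fibration exactly when $\Frac R$ has genus zero over $K$. This condition depends only on $K$.

\subsection{Reduction to homogeneous functions}

\begin{proposition}\label{homog}
Let $R$ be the coordinate ring of $\{\sum X_i^{a_i}+Q=0\}$, with $Q$ as in the Main Theorem (possibly zero). If $\Spec R$ has a rational fibration, then $X$ has one defined by two homogeneous functions.
\end{proposition}

\begin{proof}
Filter $R$ by weighted degree. The associated graded ring is $B$, so $R$ is a domain. Let $(f_1,f_2)$ define a rational fibration. The dimension of $\bk[f_1,f_2]\cap R_{\le m}$ grows at least quadratically in $m$. Hence $\bk[f_1,f_2]$ contains two elements of the same degree $m>0$ with linearly independent leading forms $\bar f_1,\bar f_2\in B$. Being homogeneous of the same degree and not proportional, these forms are algebraically independent.

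In the Rees algebra $\bigoplus_d R_{\le d}\,t^{Ld}$ the element $t$ is prime, with quotient $B$. It defines a discrete valuation of $(\Frac R)(t)$ with residue field $\Frac B$. The elements $\bar f_1,\bar f_2$ are residues of elements of $K(t)$.

Choose a finite extension $K'/K$ such that $K'\cdot\Frac R=K'(s)$, and extend the valuation to $K'(t)(s)$. The valuation is non-trivial on $K'(t)$, so the residue field of $K'(t)$ has transcendence degree at most two over $\bk$. It is therefore algebraic over $\bk(\bar f_1,\bar f_2)$.

The ruled residue theorem \cite{Ohm} states that the residue extension of a simple transcendental extension of valued fields is either algebraic, or simple transcendental over an algebraic extension. Thus $\Frac B\subseteq E(\bar s)$ for some $E$ algebraic over $\bk(\bar f_1,\bar f_2)$. By L\"uroth's theorem, $(\bar f_1,\bar f_2)$ defines a rational fibration on $X$.
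\end{proof}

\subsection{Admissible divisors}

\begin{definition}\label{def:adm}
Assume $I>0$. An effective $\Rat$-principal divisor $\Theta$ on $S$ of degree $I$ is \textit{admissible} if it has at least two components and the following hold for every non-constant homogeneous $f\in B$:
\begin{enumerate}[\rm(A1)]
\item $\Theta\not\ge\dv(f)$;
\item $\Theta\not\ge\frac12\dv(f)$ if $|f|>I$, or if $|f|=I$ and $\ba$ is not special;
\item $\Theta\not\ge\frac23\dv(f)$ if $\ba$ is special and $|f|=w_3$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{chooseh}
Assume $I>0$. Let $f_1,f_2\in B$ be non-proportional and homogeneous of the same degree $m$. Then there are a non-zero homogeneous $h\in B$ and $c_1,\dots,c_N\in\bk$ such that
$$\Theta=(I+|h|)D-\dv(h),\qquad\text{where}\quad D=\frac1{mN}\sum_{s=1}^N\dv(f_1-c_sf_2),$$
is admissible.
\end{proposition}

\begin{proof}
Let $mF$ be the fixed part of the pencil spanned by $f_1,f_2$, so that $\deg F<1$. Put $\varepsilon=1/L$. For $j\in\varepsilon\Integ$ with $j\ge0$, define
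$$d(j)=j-\max\{|h| : h\in B\setminus\{0\}\text{ homogeneous},\ \dv(h)\le jF\}.$$
Then $d(0)=0$ and $d(j+\varepsilon)\le d(j)+\varepsilon$. Moreover $d(j)\ge j(1-\deg F)$ tends to infinity. We first find $j$ and $h$ with $|h|=j-I$ such that $\Theta_0=jF-\dv(h)$ is effective and satisfies (A1)--(A3).

Suppose that $\ba$ is not special. Let $j$ be maximal with $d(j)\le I$. Then $d(j)=I$, and we let $h$ attain the maximum in the definition of $d(j)$. If $\dv(f)\le\Theta_0$, then $hf$ gives $d(j)<I$. If $\dv(f)\le2\Theta_0$ and $|f|\ge I$, then $h^2f$ gives $d(2j)\le I$. Both are impossible.

Suppose that $\ba$ is special. Then $I=w_3+\varepsilon$ and $w_3\ge3\varepsilon$. Let $j_1$ be maximal with $d(j_1)\le w_3$. Then $d(j_1)=w_3$; let $h$ attain this value and put $j=j_1+\varepsilon$. Since $d(j')\ge I$ for all $j'>j_1$, conditions (A1) and (A2) follow as before.

For (A3), note that an element $f$ of degree $w_3$ is a linear form in $x_2,x_3$, and that $\dv(f)$ is prime. Let $c$ be its coefficient in $j_1F-\dv(h)$, and let $\varphi$ be its coefficient in $F$. If $2c\ge1$, then $h^2f$ gives $d(2j_1)\le w_3$. If $c+w_3\varphi\ge1$, then $hf$ gives $d(j_1+w_3)\le w_3$. Both contradict the choice of $j_1$. So the coefficient of $\dv(f)$ in $\Theta_0$ satisfies
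$$c+\varepsilon\varphi<c+\tfrac13(1-c)<\tfrac23 .$$

In either case take $N$ large and the $c_s$ general. Then $\Theta-\Theta_0=j(D-F)$ is effective and has at least $N$ components. None of them lies in the support of $F$, and all have coefficient less than $\frac12$. Hence $\lfloor s\Theta\rfloor=\lfloor s\Theta_0\rfloor$ for $s=1,\frac32,2$, and $\Theta$ is admissible.
\end{proof}

\subsection{Proof of the Reduction Theorem}

Let $f_1,f_2\in B$ be homogeneous and algebraically independent. Replacing them by powers does not change $K$, so we assume that both have degree $m$. If $I>0$, choose $h$, $D$ and $\Theta$ as in Proposition \ref{chooseh}. If $I\le0$, put $h=1$.

The form $\omega=dx_1\wedge dx_2\wedge dx_3/(a_0x_0^{a_0-1})$ is regular and nowhere zero on $X\setminus\{0\}$, and it is homogeneous of degree $I$. Let $C$ be the smooth projective curve over $K$ with function field $\Frac B$. We show that the non-zero differential
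$$\eta=\frac{h\,\omega}{df_1\wedge df_2}$$
is regular on $C$. It follows that $C$ has positive genus.

Let $v$ be the valuation of a closed point of $C$, with uniformizer $t$. For a rational $3$-form $\theta$ put $\lambda(\theta)=v\big(\theta/(\frac{dt}t\wedge df_1\wedge df_2)\big)$. Then $\eta$ is regular at $v$ if and only if $\lambda(h\omega)>0$. In characteristic zero the form $\frac{dt}t\wedge df_1\wedge df_2$ generates the logarithmic $3$-forms at $v$, and also at any prolongation of $v$ to a finite extension. Thus $\lambda$ may be computed in such an extension, and it is non-negative on wedge products of forms $du/u$.

If all $v(x_i)\ge0$, then $v$ has a center on $X\setminus\{0\}$. Since $h\omega$ is regular there, $\lambda(h\omega)>0$.

Otherwise let $e=\max_i(-a_iv(x_i))>0$, attained at the index $j$, and put $Y=Y_j$. Extend $v$ to the function field $\bk(Y)(\xi)$ of $\Gm\times Y$. There, every homogeneous $f$ and the form $\omega$ can be written as
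$$f=\xi^{L|f|}f|_Y,\qquad \omega=\xi^{LI}\,\frac{d\xi}\xi\wedge\omega_Y,$$
where $\omega_Y$ is a nowhere vanishing regular $2$-form on $Y$. We have $Lv(\xi)=-e$ and $v(x_i|_Y)\ge0$ for all $i$. So the restriction $v'$ of $v$ to $\bk(Y)$ has a center on $Y$.

Since $v$ is trivial on $K$, we have $v'((f_1-cf_2)|_Y)=me>0$ for every $c\in\bk$, and the residue of $f_1/f_2$ is transcendental over $\bk$. Hence $v'$ is a divisorial valuation. Let $A(v')>0$ be its log discrepancy over $Y$, scaled as $v'$ is. Then $\omega_Y=\phi\,\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}$ for suitable rational functions with $v'(\phi)=A(v')$. Therefore
$$\lambda(h\omega)\ge A(v')+v'(h|_Y)-(I+|h|)e .$$
If $I\le0$, the right-hand side is positive. If $I>0$, then $v'(D)=e$, so the right-hand side equals $A(v')-v'(\Theta)$. This is positive because $\Theta$ is klt. \qed

\section{Proof of the Main Theorem}\label{sec:proof}

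In Subsections \ref{sub:vertex}--\ref{sub:dp} we assume that $I>0$, and $\Theta$ denotes an admissible divisor. A point of $S$ is a \textit{vertex} if two of its coordinates vanish, and an \textit{interior point} if none does.

\subsection{The vertices}\label{sub:vertex}

\begin{lemma}\label{vertex}
The divisor $\Theta$ is plt at every vertex.
\end{lemma}

\begin{proof}
Let $x_k(P)=x_l(P)=0$ with $a_k\le a_l$. Then $y=x_k$ and $z=x_l$ are local coordinates. Put $g=\gcd(a_i,a_j)$, $g'=\gcd(a_k,a_l)$ and $\tau=1-w_i-w_j$. We have $\kappa_P=ga_ka_l$.

Let $u$ be the irreducible factor of the polynomial $x_i^{a_i}+x_j^{a_j}$ that vanishes at $P$, and let $T=\dv(u)$. This divisor has degree $1/g$ and local equation $y^{a_k}+z^{a_l}$. Its $g'$ components pass through $P$, and they are permuted transitively by multiplying $z$ by $a_l$-th roots of unity. Write
$$\Theta=c_k\Delta_k+c_l\Delta_l+cT+\Omega,\qquad c_kw_k+c_lw_l+c/g+\delta=I,$$
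where $\Omega$ is effective of degree $\delta$ and contains neither $\Delta_k$ nor $\Delta_l$. If $g=1$ we take $c=0$. If $g>1$ we take $c$ maximal, so that $\Omega$ omits a component $Z$ of $T$.

By (A1), $c_k,c_l<1$. By (A2) and Lemma \ref{arith}(b), $c<\frac12$ unless $\ba$ is special and $\{i,j\}=\{2,3\}$. In that case $c<\frac23$ by (A3), $g'=1$, and $(g,\tau)$ is $(4,\frac12)$ or $(5,\frac35)$.

Let $v_{\alpha,\beta}$ be the monomial valuation with weights $\alpha w_k,\beta w_l$. By \eqref{bezout},
\begin{equation}\label{axes}
(\Omega\cdot\Delta_l)_P\le g\delta a_k,\qquad(\Omega\cdot\Delta_k)_P\le g\delta a_l .
\end{equation}
We also have $v_{1,1}(\Omega)\le\delta$. For $g=1$ this follows from \eqref{axes}. For $g>1$ it follows from \eqref{bezout} and \eqref{weighted}, since $v_{1,1}(Z)=1/g'$ and $\deg Z=1/(gg')$. We now check the two conditions of Lemma \ref{newton}.

\smallskip
\textit{Condition} (i). The log discrepancy of $v_{\alpha,\beta}$ is at least
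$$\Phi(\alpha,\beta)=(1-c_k)w_k\alpha+(1-c_l)w_l\beta-c\min\{\alpha,\beta\}-\delta\min\{g\alpha,g\beta,\max\{\alpha,\beta\}\}.$$
This function is linear between consecutive rays through $(1,0)$, $(g,1)$, $(1,1)$, $(1,g)$, $(0,1)$. It is positive on the two axes. By Lemma \ref{arith}(c) and the bounds on $c$,
\begin{align*}
\Phi(1,1)&=\tau-c(1-1/g)>0,\\
\Phi(1,g)&\ge w_k+gw_l-gI=g\tau-(g-1)w_k>0 .
\end{align*}
In the same way $\Phi(g,1)>0$.

\smallskip
\textit{Condition} (ii). Suppose first that $g>1$ and that the binomial divides $y^{a_k}+z^{a_l}$. By \eqref{edge} its exponent is at most $c+g'\delta\le\max\{g,g'\}I$. This is at most $1$ by Lemma \ref{arith}(b), except in the special case singled out above. There $c+g'\delta\le\frac23+\frac13$.

Any other binomial occurs only in $\ini_v\Omega$. Suppose that its exponent is $\gamma>1$. The product of its conjugates under the stabilizer of $P$ is a binomial $y^p-\xi z^q$ whose $\gamma$-th power divides $\ini_v\Omega$. By \ref{orbifold}, \eqref{edge} and \eqref{axes},
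$$pw_k-qw_l\in\tfrac1{L_P}\Integ,\qquad\min\{pw_k,qw_l\}<I,\qquad\max\{pw_k,qw_l\}<gI .$$
In particular $w_l<I$, so $\{a_i,a_j,a_k\}$ is $\{2,3,4\}$ or $\{2,3,5\}$, and $g\le2$.

If $g=2$, then $a_k=3$, $L_P=4$ and $I=\frac1{12}+w_l\le\frac13$. Hence $p=1$ and $qw_l<\frac13$, and the congruence forces $qw_l=\frac1{12}$. Then $a_l\ge12$, so $gI\le\frac13=pw_k$. This is a contradiction.

If $g=1$, then $w_k<I\le\frac13$ forces $\{a_i,a_j\}=\{2,3\}$ and $a_k,a_l\in\{4,5\}$. Hence $p=q=1$, and the congruence gives $a_k=a_l$. In this last case every linear form in $x_k,x_l$ defines a prime divisor of degree $w_k$. So the whole argument remains valid with any two independent linear forms in place of $y,z$. By \eqref{bezout}, $\mult_P\Theta\le a_kI<2$, so at most one line occurs in the tangent cone of $\Theta$ with exponent greater than $1$. We choose $y,z$ so that this line, if it exists, is an axis. Then no binomial with $p=q=1$ has exponent greater than $1$.
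\end{proof}

\subsection{The simpler points}

\begin{lemma}\label{fiber}
Let $P$ be a point that is not a vertex. Let $b\in\bk[x_k,x_l]$ be an irreducible homogeneous polynomial vanishing at $P$. If $g=\gcd(a_i,a_j)\le3$ and $I\,|b|\,\kappa_P\le1$, then $\Theta$ is klt at $P$. For $b=x_l$ the condition on $g$ is not needed.
\end{lemma}

\begin{proof}
The divisor $T=\dv(b)$ is smooth at $P$. It is fibered over the plane curve $\{b=0\}$ by the curves $x_i^{a_i}+x_j^{a_j}=\text{const}$. So it is prime unless $g>1$ and $b$ divides $x_k^{a_k}+x_l^{a_l}$. Write $\Theta=cT+\Omega$ with $\Omega$ effective and $c$ maximal, and put $\delta=\deg\Omega$. By (A1), $c<1$. If $T$ is prime, then $(\Omega\cdot T)_P\le1$ by \eqref{bezout}, and $\Theta$ is plt at $P$ by Lemma \ref{adjunction}.

Otherwise $|b|=1/g'$ with $g'=\gcd(a_k,a_l)$, and $T$ has $g$ components, each of degree $1/(gg')$. Two of them meet only at one vertex $P'$, where $x_i=x_j=0$. Their local intersection number there is $a_ia_j/g^2$, and $\kappa_{P'}=a_ia_jg'$. So their product is $H^2/(g^2g')$.

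Let $Z$ be the component through $P$, and write $\Omega=\gamma Z+\Omega'$ with $Z\not\subset\Omega'$. Intersecting $\Omega$ with a component of $T$ that it omits gives $\gamma\le g\delta$. Since $T\cdot Z>0$, we have $Z^2\ge-(g-1)H^2/(g^2g')$. Therefore
$$\Omega'\cdot Z\le\frac{\delta H^2}{gg'}+\frac{(g-1)\delta H^2}{gg'}=\delta|b|H^2,$$
and so $(\Omega'\cdot Z)_P\le1$. By Lemma \ref{arith}, $gI<1$ and $g'I\le1$. Thus $\delta=I-c/g'\le(1-c)I$, and $c+\gamma\le c+(1-c)gI<1$. Again $\Theta$ is plt at $P$ by Lemma \ref{adjunction}.

Finally, let $Z'\not\subset T$ be a component of $\Theta$ through $P$. By \eqref{bezout} we have $1\le\kappa_P|b|\deg Z'$, so $\deg Z'\ge I$. As $\Theta$ has at least two components, the coefficient of $Z'$ is less than $1$.
\end{proof}

\subsection{Points on an elliptic coordinate curve}

\begin{lemma}\label{elliptic}
Suppose that $x_l$ is the only coordinate vanishing at $P$, and put $m=a_l$. Assume that the other three exponents and $m$ are as in one of the rows below. Then $\Theta$ is plt at $P$.
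$$\begin{array}{c|c|ccc}
\text{other exponents}&m&\rho&\beta&N\\\hline
(3,3,3)&4,5,6,7,8&9&1/3&3\\
(2,4,4)&3,5,6,7&8&1/2&4\\
(2,3,6)&4,5&6&1/2&3
\end{array}$$
\end{lemma}

\begin{proof}
With the constants of the table, $I=1/m<\beta$, $\kappa_P=\rho m$ and $N=\rho\beta$. Call the other three variables $s_1,s_2,s_3$, in the order of the table, and work in the chart $s_3=1$. There $\Delta_l$ is a smooth plane curve, and $y=s_2-s_2(P)$ and $z=x_l$ are local coordinates at $P$.

Choose $b$ of degree $\beta$ as follows. In the first and third rows, $b$ is the homogenized equation of the tangent line to $\Delta_l$ at $P$. In the second row, $b$ is the homogenization of $s_1-q(s_2)$, where $q$ is the second order Taylor polynomial of $s_1$ along $\Delta_l$. Let $T=\dv(b)$ and $n=(T\cdot\Delta_l)_P$. By construction and by \eqref{bezout}, $n\in\{N-1,N\}$. Locally $b=u_1y^n+u_2z^m$ with units $u_1,u_2$.

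The divisor $T$ is a cyclic cover, by $z$, of the plane $\{b=0\}\subset\Aff^3$. So its components pass through $P$ and are permuted transitively by multiplying $z$ by $m$-th roots of unity.

Let $v_t$ be the monomial valuation with weights $1,t/m$. Suppose that $\Omega$ is effective and $\Rat$-principal of degree $\delta$, and that it omits $\Delta_l$ and a component $Z$ of $T$. By \eqref{bezout}, $v_t(\Omega)\le(\Omega\cdot\Delta_l)_P\le\rho\delta$. Since $v_n(Z)/\deg Z=n/\beta$, inequalities \eqref{bezout} and \eqref{weighted} give $v_n(\Omega)\le N\delta$. Hence
\begin{equation}\label{vt}
v_t(\Omega)\le\delta\,\psi(t),\qquad\text{where}\quad\psi(t)=\min\{\rho,\ N\max\{1,t/n\}\}.
\end{equation}
If a binomial has exponent $\gamma$ in an initial form of $\Omega$, then so does the product $y^p-\xi z^q$ of its conjugates under the stabilizer. By \ref{orbifold}, this product satisfies $q/m\ge1/\gcd(m,L_P)$.

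\smallskip
\textit{The case $m>N$.} Write $\Theta=c'\Delta_l+cT+\Omega$ with $\Omega$ as above. Then $c'<1$, $c<\frac12$ and $(1-c')/m=c\beta+\delta$. The log discrepancy of $v_t$ is at least
$$\Phi(t)=1+(c\beta+\delta)t-c\min\{n,t\}-\delta\psi(t).$$
This function is piecewise linear with breaks at $n$ and $n/\beta$, and it increases after $n/\beta$. We have
\begin{align*}
\Phi(0)&=1-N\delta>0,\\
\Phi(n)&=1-cn(1-\beta)-(N-n)\delta,\\
\Phi(n/\beta)&=1-(N-n)\delta/\beta>0 .
\end{align*}
If $n=N$, then $n(1-\beta)\le2$, so $\Phi(n)>0$. If $n=N-1$, then $n(1-\beta)-\beta\le1$, so $\Phi(n)\ge1-c-1/m>0$. This proves condition (i) of Lemma \ref{newton}.

For (ii), \eqref{edge} gives $\gamma\min\{p,qn/m\}\le N\delta$. Except for the tuple $(3,3,3,6)$ we have $\gcd(m,L_P)\le2\le n$, so $\gamma\le N\delta$. For $(3,3,3,6)$ we get $\gamma\le\frac92\delta$. In all cases $\gamma\le m\delta$. The exponent in $\ini_v\Theta$ is therefore at most $c+m\delta\le m(c\beta+\delta)\le1$.

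\smallskip
\textit{The case $m=3$.} Here $\ba=(2,3,4,4)$, and $y=0$ is the local equation of a prime principal divisor $\Gamma$ of degree $\frac14$. Write
$$\Theta=c''\Gamma+c'\Delta_l+cT+\Omega,\qquad\tfrac14c''+\tfrac13c'+\tfrac12c+\delta=\tfrac13,$$
where $\Omega$ is as above and also omits $\Gamma$. Then $c',c''<1$, $c<\frac12$ and $(\Omega\cdot\Gamma)_P\le6\delta$. Together with \eqref{vt} this gives
$$v_t(\Theta)\le\Psi(t)=c''+\tfrac13c't+c\min\{n,t\}+\delta\min\{2t,\psi(t)\}.$$
The breaks of $\Psi$ are at $2$, $n$ and $2n$, and its final slope is less than $\frac13$. As $n\in\{3,4\}$,
$$\Psi(0)<1,\qquad\Psi(2)\le\tfrac43,\qquad\Psi(n)\le\tfrac43+c(n-2)<1+\tfrac n3,\qquad\Psi(2n)\le\tfrac83 .$$
So $\Psi(t)<1+t/3$ for all $t$, which gives (i). For (ii), we have $q\ge3$ and $\gamma q\le6\delta$. The exponent is thus at most $c+2\delta\le\frac23$.
\end{proof}

\subsection{The tuples $(3,3,3,6)$ and $(2,4,4,4)$}\label{sub:dp}

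\begin{lemma}\label{dp}
If $\ba$ is $(3,3,3,6)$ or $(2,4,4,4)$, then $\Theta$ is klt.
\end{lemma}

\begin{proof}
Let $\ba=(3,3,3,6)$. Squaring $x_3$ maps $S$ onto the Fermat cubic surface, and this map is \'etale where $x_3\ne0$. Since $I=\frac16$, the divisor $\Theta$ is the pullback of $\frac12D$ for an effective anti-canonical $\Rat$-divisor $D$ on the cubic. On a smooth cubic surface, $\frac23D$ is lc for every such $D$ \cite[Theorem 1.7]{Che}. So $\Theta$ is klt where $x_3\ne0$. Along $\Delta_3$, apply (A1) and Lemmas \ref{vertex} and \ref{elliptic}.

Let $\ba=(2,4,4,4)$. Then $S$ is a smooth del Pezzo surface of degree $2$, and $\Theta\sim_\Rat-K_S$. Let $\pi:S\to\mathbb P^2$ be the double cover, branched along the Fermat quartic. A member of $|-K_S|$ is either prime or a sum $\ell+\ell'$ of $(-1)$-curves with $\ell\cdot\ell'=2$.

For such a pair, write $\Theta=\gamma\ell+\gamma'\ell'+\Omega$, where $\Omega$ omits $\ell$ and $\ell'$. From $\Omega\cdot\ell'\ge0$ we get $2\gamma\le1+\gamma'$. By (A1) this forces $\gamma<1$. Every curve other than a $(-1)$-curve has anti-canonical degree at least $2$, and $\Theta$ has at least two components. So all coefficients of $\Theta$ are less than $1$. By Lemma \ref{vertex}, it remains to show that $\Theta$ is plt at any point $P$ that is not a vertex.

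Suppose that $x_0(P)=0$. The flexes of the quartic lie on the coordinate lines, so the pullback $T$ of the tangent line at $\pi(P)$ has a node at $P$. Write $\Theta=cT+(1-c)\Omega$, where $c<1$ and the effective divisor $\Omega\sim_\Rat-K_S$ omits a component of $T$. Intersecting with that component gives $\mult_P\Omega\le1$. Thus $\Omega$ is plt and $T$ is lc at $P$, and hence $\Theta$ is plt at $P$.

Suppose that $x_0(P)\ne0$, and put $\mu=\mult_P\Theta$. Intersecting with a general member of $|-K_S|$ through $P$ gives $\mu\le2$. If $\mu=2$, every component $Z$ of $\Theta$ satisfies $\mult_PZ=-K_S\cdot Z$. As $\pi$ is \'etale at $P$, the curve $\pi(Z)$ is then a line, and $Z$ is a $(-1)$-curve through $P$. Two such curves have intersection number $1$. If $\gamma$ is the coefficient of $Z$, then $1=\Theta\cdot Z=2-2\gamma$. So $2\Theta\in|-2K_S|$, contrary to (A2).

We may therefore assume $1<\mu<2$. Blow up $P$, with exceptional curve $E$. Its coefficient $\mu-1$ in the crepant pullback is less than $1$. Let $P'\in E$, let $G\in|-K_S|$ pass through $P$ in the direction $P'$, and let $Z$ be the component of $G$ through $P$. It is smooth at $P$. Let $\gamma$ be its coefficient in $\Theta$, and let $\Omega$ be the part of $\Theta$ not supported on $G$. On the blow-up,
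$$\big(((\mu-1)E+\tilde\Omega)\cdot\tilde Z\big)_{P'}\le\Omega\cdot Z+\gamma-1 .$$
The right-hand side equals $1-\gamma$ if $G=Z$, and it equals $2\gamma-2\gamma'\le1$ if $G=Z+\ell'$. Lemma \ref{adjunction} now applies at $P'$.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{klt}
Let $\ba\in\Lambda\setminus\{(2,3,4,8)\}$ with $I>0$. Then every admissible divisor $\Theta$ is klt.
\end{proposition}

\begin{proof}
The $\Delta_i$ have coefficients less than $1$ by (A1), and every other prime divisor contains interior points. So it suffices to show that $\Theta$ is klt at interior points and plt elsewhere. The vertices are covered by Lemma \ref{vertex}. Let $P$ be any other point.

Let $b\in\bk[x_2,x_3]$ be an irreducible homogeneous polynomial vanishing at $P$. It is a variable or a binomial of degree $1/\gcd(a_2,a_3)$, and in both cases $|b|\kappa_P\le a_0a_1$. Since $\gcd(a_0,a_1)\le3$, Lemma \ref{fiber} applies whenever $a_0a_1I\le1$.

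By Lemma \ref{arith}(a), the inequality $a_0a_1I>1$ holds exactly for the following tuples:
\begin{gather*}
(2,3,4,m),\ 4\le m\le11;\qquad(2,3,5,m),\ 5\le m\le7;\\
(2,4,4,m),\ 4\le m\le7;\qquad(3,3,3,m),\ 4\le m\le8;\\
(2,4,5,5),\qquad(3,3,4,4),\qquad(3,3,4,5).
\end{gather*}
The tuple $(2,3,4,8)$ is excluded by hypothesis, and two others are covered by Lemma \ref{dp}. The rest appear in the table below. There $\kappa=a_0a_1a_2a_3/L$, and $g'$ is the largest value of $\gcd(a_k,a_l)$. The number $\pi_l$ is the product of the three exponents other than $a_l$, divided by their least common multiple. A star means that $I\pi_l>1$.
$$\begin{array}{l|c|c|c|c}
\ba&I&\kappa&g'&(\pi_0,\pi_1,\pi_2,\pi_3)\\\hline
(2,3,4,4)&1/3&8&4&(4^*,8^*,2,2)\\
(2,3,4,m),\ m=5,7,11&\le17/60&2&2&(1,2,1,2)\\
(2,3,4,6)&1/4&12&3&(6^*,4,6^*,2)\\
(2,3,4,9)&7/36&6&3&(3,2,3,2)\\
(2,3,4,10)&11/60&4&2&(2,4,2,2)\\
(2,3,5,5)&7/30&5&5&(5^*,5^*,1,1)\\
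(2,3,5,6)&1/5&6&3&(3,2,6^*,1)\\
(2,3,5,7)&37/210&1&1&(1,1,1,1)\\
(2,4,4,m),\ m=5,7&1/m&8&4&(4,2,2,8^*)\\
(2,4,4,6)&1/6&16&4&(8^*,4,4,8^*)\\
(2,4,5,5)&3/20&10&5&(5,5,2,2)\\
(3,3,3,m),\ m=4,5,7,8&1/m&9&3&(3,3,3,9^*)\\
(3,3,4,4)&1/6&12&4&(4,4,3,3)\\
(3,3,4,5)&7/60&3&3&(1,1,3,3)
\end{array}$$

In each row fix $k,l$ with $\gcd(a_k,a_l)=g'$. The complementary pair has greatest common divisor at most $3$, and $I\kappa/g'\le1$. So Lemma \ref{fiber}, with a binomial $b\in\bk[x_k,x_l]$ of degree $1/g'$, covers all interior points.

If exactly one coordinate $x_s$ vanishes at $P$, then $|x_s|\kappa_P=\pi_s$. So Lemma \ref{fiber} with $b=x_s$ covers the entries without a star.

On $\Delta_0$ for $(2,3,4,4)$, $(2,3,4,6)$ and $(2,4,4,6)$ we have $\kappa_P=\kappa$. On $\Delta_0$ and $\Delta_1$ for $(2,3,5,5)$ we have $\kappa_P\le15$. In these five cases $I\kappa_P/g'\le1$, and the binomial of degree $g'^{-1}$ works again. Every other starred entry is covered by Lemma \ref{elliptic}.
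\end{proof}

\begin{proof}[Proof of the Main Theorem]
If some exponent equals $1$, then $X_\ba\cong\Aff^3$. For the other tuples outside $\Lambda$, note that $x^3+y^3=u^3-3u^2x+3ux^2$ when $u=x+y$. So the following maps to $\Aff^2$ are dominant, and their general fibers are conics:
\begin{itemize}
\item $(x_2,x_3)$ if $a_0=a_1=2$;
\item $(x_1+x_2,\ x_3)$ if $(a_0,a_1,a_2)=(2,3,3)$;
\item $(x_0+x_1,\ x_2+x_3)$ if $\ba=(3,3,3,3)$.
\end{itemize}

Now let $\ba\in\Lambda$. By Proposition \ref{homog}, it suffices to show that no homogeneous pair $(f_1,f_2)$ defines a rational fibration on $X_\ba$. For $\ba\ne(2,3,4,8)$ this follows from the Reduction Theorem and Proposition \ref{klt}.

For $(2,3,4,8)$ the weights $Lw_i$ are $12,8,6,3$. Hence $f_1^2,f_2^2$ lie in the subring $\bk[x_0,x_1,x_2,x_3^2]$, which is the coordinate ring of $X_{2,3,4,4}$. If $(f_1,f_2)$ defined a rational fibration, then by L\"uroth's theorem $(f_1^2,f_2^2)$ would define one on $X_{2,3,4,4}$. This has just been excluded.
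\end{proof}

\begin{proof}[Proof of the Corollary]
(a) Suppose that $W$ has a non-trivial $\Ga$-action, with ring of invariants $A\subset B$. A local slice $s$ gives $\Frac B=(\Frac A)(s)$. Any two algebraically independent elements of $A$ then define a rational fibration on $X_\ba$.

(b) The fixed points of a non-trivial action form a proper analytic subset. Through any other point passes a non-constant entire curve, contained in a fiber of the two invariant functions. A smooth irreducible affine curve that receives such a map is $\Comp$ or $\Comp^*$. So the two functions would define a rational fibration.
\end{proof}

\section{Remarks in Higher Dimensions}\label{sec:higher}

For $n\ge4$ one can ask when $X_{a_0,\dots,a_n}$ admits a dominant morphism to $\Aff^{n-1}$ whose general fibers have rational components. It does whenever $\ba$ contains $(1)$, $(2,2)$, $(2,3,3)$ or $(3,3,3,3)$: adjoin the remaining coordinates to the maps above. We have not proved the converse, and we do not know whether further tuples must be added to the list. The estimates of Section \ref{sec:proof} rely on intersection numbers of curves and on a finite check, and both are specific to threefolds.

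In dimension three, we do not know whether part (a) of the Corollary also holds for the rigid threefolds $X_{2,3,3,m}$, $m\ge3$, and $X_{3,3,3,3}$.

\end{document}
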